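# Sharp velocity weights and nonlinear decay for the two-species Landau equation with one species near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-species Landau system in $\mathbb R^3$, with one species near vacuum and the other near a Maxwellian. Lin, Wang and Wu proved smoothing and decay for the linearized system when $-2\le\gamma\le1$. We treat all $-3\le\gamma\le1$, including the Coulomb case, and determine exactly which polynomial velocity weights the linear $L^q_x\to L^r_x$ estimates require, for $q\le 2\le r$. For the nonlinear system with small data we prove global existence, smoothing, and matching upper and lower decay bounds for all derivatives.

## 1. Setting and results

Let $-3\le\gamma\le1$ and $\Phi(z)=|z|^\gamma(|z|^2I-z\otimes z)$. For $X,Y\in\{A,B\}$ and $x,v\in\mathbb R^3$, consider
$$\partial_tF_X+v\cdot\nabla_xF_X=\sum_YQ_{XY}(F_X,F_Y),$$
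$$Q_{XY}(F,G)=\frac{c_{XY}}{m_X}\nabla_v\cdot\int\Phi(v-v_*)\Big[\frac{G(v_*)\nabla F(v)}{m_X}-\frac{F(v)\nabla G(v_*)}{m_Y}\Big]dv_* .$$
The masses $m_X>0$ and the constants $c_{XY}=c_{YX}>0$ are arbitrary. With $c_{XY}=m_Xm_Y/(m_X+m_Y)$, this is the system of [1] in the variables $v=p/m_X$.

Fix $\beta>0$. Put $\mu_X=(\beta m_X/2\pi)^{3/2}e^{-\beta m_X|v|^2/2}$ and $e_X=\sqrt{\mu_X}$. Write $F_A=e_Ag$, $F_B=\mu_B+e_Bh$ and $f=(g,h)$. Define
$$\Gamma_{XY}(u,w)=e_X^{-1}Q_{XY}(e_Xu,e_Yw),$$
$$\Gamma(f,f')=\big(\Gamma_{AA}(g,g')+\Gamma_{AB}(g,h'),\ \Gamma_{BA}(h,g')+\Gamma_{BB}(h,h')\big).$$
With $\mathbf e=(0,e_B)$, the system becomes
$$\partial_tf+v\cdot\nabla_xf=Lf+\Gamma(f,f),\tag{1.1}$$
where
$$Lf=\Gamma(f,\mathbf e)+\Gamma(\mathbf e,f)=(L_{AB}g,\ L_{BB}h+L_{BA}g).$$
Let $S(t)$ be the solution operator of the linearized system.

We write $\|u\|$ for the $L^2_v$ norm, $\|u\|_s=\|\langle v\rangle^su\|$, and $\hat f(\xi,v)$ for the Fourier transform in $x$. Set
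$$\|f\|_{L^q_s}=\big\|\,\|f(x,\cdot)\|_s\big\|_{L^q_x},\qquad \|f\|_{Z_s}=\big\|\,\|\hat f(\xi,\cdot)\|_s\big\|_{L^1_\xi\cap L^\infty_\xi}.$$

### Previous results

For $-2\le\gamma\le1$, Lin, Wang and Wu [1] proved
$$\|\nabla_x^k\nabla_v^\ell S(t)f_0\|_{L^\infty_0}\lesssim t^{-(3+k)/2}\big(\|f_0\|_{L^1_0}+\|f_0\|_{L^2_s}\big),\qquad t\ge1,\tag{1.2}$$
with $s=\max(0,-\gamma/2)(k+\ell+2)$. Theorem 1 of their arXiv version prints $L^2$ on the left; (1.2) is the form proved in its Sections 3 and 4. This is the best result I know for this system.

Sotirov and Yu [2] introduced this configuration for the one-dimensional hard-sphere Boltzmann equation. Gualdani and Zamponi [3] treated Landau mixtures on the torus with every species near a Maxwellian.

More is known when no species is near vacuum:

- Global solutions are constructed in [4, 9]. Whole-space decay for soft or Coulomb interactions is studied in [7, 8].
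- Wang and Wu [6] obtained pointwise linear estimates for one species and $\gamma\ge-2$, with the weight of (1.2) for $k=\ell=0$. They remark that decay for $\gamma<-2$ is accessible by the methods of [7, 14].
- Duan, Sakamoto and Ueda [10] used spaces like $Z_s$ for the non-cutoff Boltzmann equation, with almost optimal decay.
- Analytic and Gevrey smoothing are proved in [11] for hard potentials, and in [12] for soft potentials with exponential weights.
- Chen, Nguyen and Yang [13] obtained scaling-critical well-posedness and short-time Green function bounds for one species.

To my knowledge, neither the weight threshold nor the nonlinear theorem below was known.

### New results

For integers $k,\ell\ge0$ and $1\le q\le2\le r\le\infty$, put
$$\delta=\frac1q-\frac1r,\qquad \kappa_\delta=-\frac\gamma2(k+\ell+3\delta)-2\delta,\qquad 
\Theta(t)=\begin{cases}t^{-(3k+\ell+9\delta)/2},&t\le1,\\ t^{-(k+3\delta)/2},&t\ge1.\end{cases}$$

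**Theorem 1.** Let $-3\le\gamma\le1$ and $s,s'\in\mathbb R$. Consider the estimate
$$\|\nabla_x^k\nabla_v^\ell S(t)f_0\|_{L^r_s}\le C\,\Theta(t)\,\|f_0\|_{L^q_{s'}},\tag{1.3}$$
with $C$ independent of $t$ and $f_0$.

(a) It holds for all $t>0$ if and only if $s'-s\ge\kappa_\delta$.

(b) If $\gamma>-2$, it holds for $t\ge1$ for every $s$ and $s'$.

(c) If $\gamma\le-2$ and $s'-s<\kappa_\delta$, it fails already at $t=1$.

The power of $t$ for $t\le 1$ cannot be improved.

**Corollary 2.** If $\gamma>-2$, then (1.2) holds without the term $\|f_0\|_{L^2_s}$. If $-3\le\gamma\le-2$, then (1.2) holds if and only if
$$s\ge\frac{|\gamma|}2\Big(k+\ell+\frac32\Big)-1 .$$

| Potential | Weight $s$ in [1] | Corollary 2 |
|---|---|---|
| $0\le\gamma\le1$ | $0$ | no $L^2_x$ hypothesis |
| $-2<\gamma<0$ | $-\gamma(k+\ell+2)/2$ | no $L^2_x$ hypothesis |
| $\gamma=-2$ | $k+\ell+2$ | $k+\ell+\frac12$, sharp |
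| $\gamma=-3$ | not covered | $\frac32(k+\ell)+\frac54$, sharp |

For $\gamma<-2$ there is no spectral gap. Nevertheless, the weight needed for smoothing at time one already gives the full decay rate.

**Theorem 3.** Let $-3\le\gamma\le1$. There is $\varepsilon_0>0$, depending only on the parameters of the model, with the following property. For real $f_0$ with $\|f_0\|_{Z_0}\le\varepsilon_0$, equation (1.1) has a global solution, unique in the ball specified in Section 7. If $F_A,F_B\ge0$ initially, they remain so.

Let $k,\ell\ge0$, $s\ge0$, $2\le r\le\infty$ and $\mathsf d=\frac k2+\frac32(1-\frac1r)$. If $\gamma\le-2$, assume also that $f_0\in Z_{s_0}$, without smallness, where
$$s_0=s+\tfrac{|\gamma|}2(k+\ell)+\tfrac{|\gamma+2|}2(k+4).$$

(a) For every $t_0>0$, we have $\|\nabla_x^k\nabla_v^\ell f(t)\|_{L^r_s}\le Ct^{-\mathsf d}$ for $t\ge t_0$.

(b) If $\int F_A(0,\cdot,v)\,dv$ belongs to $L^1_x$ and has nonzero integral, then $\|\nabla_x^k\nabla_v^\ell g(t)\|_{L^r_s}\ge ct^{-\mathsf d}$ for large $t$, with $c>0$.

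(c) If $\gamma>-2$, or if $f_0\in Z_n$ for all $n$, then
$$\|\nabla_x^k\nabla_v^\ell(f(t)-S(t)f_0)\|_{L^r_s}\le Ct^{-\mathsf d-1/2},\qquad t\ge1.$$

Parts (a) and (b) also hold for $S(t)f_0$, so the rate in (1.2) is optimal. Part (c) proves that the linearized system governs the large-time behavior, which was the motivation given in [1].

**Methods.** The resonance between the species, handled spectrally in [1, 2], is removed here by a finite-rank change of unknown. The sharp weight comes from an anisotropic estimate that is uniform for all $t>0$. We adapt the following known tools:

- Kawashima's compensators [14] and Strain's weighted estimates [7];
- Hérau's functional [15], used for the Landau equation in [16];
- time-dependent vector fields like those of Chen, Li and Xu [17] (see also [12]);
- semigroup factorization [18] and the Fourier spaces of [9, 10];
- the large-velocity scaling of [19].

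## 2. The collision operator

Put $\sigma=\Phi*\mu_B$ and $\nu=\langle v\rangle^{1+\gamma/2}$. For $\eta\in\mathbb C^3$ let $[\eta]=(\sigma(v)\eta\cdot\bar\eta)^{1/2}$. Define
$$\|u\|_{\mathcal H}^2=\int\big([\nabla u]^2+\nu^2|u|^2\big)dv,$$
and let $\mathcal H'$ be the dual space.

Let $P_A$ and $P_B$ be the orthogonal projections onto $\mathbb Ce_A$ and $\operatorname{span}\{1,v_i,|v|^2\}e_B$. Put $P=\operatorname{diag}(P_A,P_B)$ and $u^\perp=u-Pu$, and use the same notation for each component.

We quote two classical facts [4, 5], valid for $-3\le\gamma\le1$. First,
$$[\eta]^2\approx\langle v\rangle^\gamma\big(|\eta|^2+|v\times\eta|^2\big).\tag{2.1}$$
Second, $L_{BB}$ is symmetric, $L_{BB}P_B=0$, and
$$-\langle L_{BB}h,h\rangle\gtrsim\|h^\perp\|_{\mathcal H}^2.\tag{2.2}$$
From (2.1),
$$\langle v\rangle^{\gamma/2}|\eta|\lesssim[\eta]\lesssim\nu|\eta|,\qquad[v]\lesssim\nu,\qquad\det\sigma\approx\langle v\rangle^{3\gamma+4}.$$

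Let $D_X=m_X^{-1}\nabla+\beta v/2$, so that $D_Xe_X=0$. Since $\Phi(z)z=0$,
$$\Gamma_{XY}(u,w)=-c_{XY}D_X^*\big[(\Phi*(e_Yw))D_Xu-(\Phi*(e_YD_Yw))\,u\big].\tag{2.3}$$
In particular $L_{AB}e_A=L_{BA}e_A=0$, so $LP=0$. Also
$$\Gamma_{XB}(u,e_B)=-c_{XB}D_X^*\sigma D_Xu=d_X\nabla\cdot(\sigma\nabla u)-V_Xu,$$
where
$$d_X=\frac{c_{XB}}{m_X^2},\qquad V_X=c_{XB}\Big(\frac{\beta^2}4\sigma v\cdot v-\frac\beta{2m_X}\nabla\cdot(\sigma v)\Big).$$
We have $\sigma v=\Phi*(v\mu_B)$, $\sigma v\cdot v=\sum\Phi_{ij}*(v_iv_j\mu_B)$ and $|\nabla\Phi(z)|\lesssim|z|^{\gamma+1}$. Hence
$$|\nabla\sigma|+|\nabla\cdot(\sigma v)|+|\nabla V_X|\lesssim\langle v\rangle^{\gamma+1}.\tag{2.4}$$
We can therefore fix $0\le\chi\in C_c^\infty$ with $V_X+\chi\approx\nu^2$. Write $L=-\Lambda+K$, where
$$\Lambda=\operatorname{diag}\big(-d_X\nabla\cdot\sigma\nabla+V_X+\chi\big),\qquad Ku=\chi u+\Gamma(\mathbf e,u).$$
Then $\langle\Lambda u,u\rangle\approx\|u\|_{\mathcal H}^2$.

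The form $-\langle L_{AB}g,g\rangle=c_{AB}\int[D_Ag]^2$ vanishes only on $\mathbb Ce_A$. It is at least $c\|g\|_{\mathcal H}^2-\int\chi|g|^2$. Rellich compactness now gives (2.2) for $L_{AB}$ as well.

### Weights

Fix a small $\varepsilon_*\le1/4$. A positive weight $\omega(t,v)$, smooth in $v$ and Lipschitz in $t$, is *admissible* if $\omega^{\pm1}$ grow at most polynomially in $v$ and
$$|\nabla_v\omega|\le\varepsilon_*\omega,\qquad|\partial_t\omega|\le\varepsilon_*\nu^2\omega.$$
For each component,
$$\operatorname{Re}\langle\omega\Lambda u,\omega u\rangle=\langle\Lambda\omega u,\omega u\rangle-d_X\int[\nabla\omega]^2|u|^2.$$
So, for $\varepsilon_*$ small,
$$\operatorname{Re}\langle\omega\Lambda u,\omega u\rangle\approx\|\omega u\|_{\mathcal H}^2\approx\int\omega^2\big([\nabla u]^2+\nu^2|u|^2\big).\tag{2.5}$$
Moreover $e^{-|v|/4}\le\omega(t,v)/\omega(t,0)\le e^{|v|/4}$. **The constants in the estimates of Sections 2 and 3 for a general admissible weight do not depend on that weight.**

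Call $\omega(v)>0$ *temperate* if $\omega(v)\le C_1\langle v-v'\rangle^{C_1}\omega(v')$ for all $v,v'$. Sums, products and real powers of temperate weights are temperate. A temperate weight is comparable to $\omega*\langle\varepsilon\,\cdot\rangle^{-C_1-4}$, which is admissible for small $\varepsilon$. The comparison constants depend only on $C_1$.

Define $\Gamma^{(0)}=\Gamma$ and $L^{(0)}=L$. Recursively, set $L^{(\alpha+1_i)}=[\partial_{v_i},L^{(\alpha)}]$ and
$$\Gamma^{(\alpha+1_i)}(u,w)=\partial_{v_i}\Gamma^{(\alpha)}(u,w)-\Gamma^{(\alpha)}(\partial_{v_i}u,w)-\Gamma^{(\alpha)}(u,\partial_{v_i}w).$$

**Lemma 4.** For admissible $\omega$,
$$\|\omega\Gamma^{(\alpha)}(u,w)\|_{\mathcal H'}\le C_\alpha\big(\|\omega u\|_{\mathcal H}\|e^{-\langle v\rangle}w\|+\|\omega u\|_{-1}\|e^{-\langle v\rangle}w\|_{H^1}\big),\tag{2.6}$$
$$\|\omega L^{(\alpha)}u\|_{\mathcal H'}\le C_\alpha\|\omega u\|_{\mathcal H},\qquad\|e^{\langle v\rangle}Ku\|\lesssim\|e^{-\langle v\rangle}u\|.\tag{2.7}$$

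*Proof.* Split $\Phi=\Phi^0+\Phi^1$ with a smooth cutoff, so that $\Phi^0$ has compact support and $\Phi^1$ vanishes near $0$. Then $\Phi^0\in L^2$, because $\gamma+2\ge-1$.

We have $\Phi(z)\eta\cdot\eta'=|z|^\gamma(z\times\eta)\cdot(z\times\eta')$. By (2.1) and Peetre's inequality,
$$|\Phi^1(v-v_*)\eta\cdot\eta'|\lesssim\langle v_*\rangle^5[\eta][\eta'],\qquad|\nabla\Phi^1(v-v_*)|\,|\eta'|\lesssim\langle v_*\rangle^2\nu[\eta'].$$
Let $E$ be a polynomial times $e_Y$. By Cauchy–Schwarz, $|\Phi^0*(Ew)|\lesssim_n\langle v\rangle^{-n}\|e^{-\langle v\rangle}w\|$ for all $n$. Integrating by parts in the $\Phi^1$ term when $w$ carries a derivative, we get
$$|(\Phi*(Ew))\eta\cdot\eta'|\lesssim\|e^{-\langle v\rangle}w\|\,[\eta][\eta'],$$
$$|(\Phi*(E\nabla w))\cdot\eta'|\lesssim\big(\nu\|e^{-\langle v\rangle}w\|+\langle v\rangle^{-1}\|e^{-\langle v\rangle}w\|_{H^1}\big)[\eta'].$$
Test (2.3) against $\omega\psi$ and use
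$$\|\omega[D_Xu]\|\lesssim\|\omega u\|_{\mathcal H},\qquad\|\omega^{-1}[D_X(\omega\psi)]\|\lesssim\|\psi\|_{\mathcal H}.$$
The zeroth-order part of $D_Yw$ is covered by the first convolution bound with $\eta$ constant. This proves (2.6) for $\alpha=0$.

The operator $\Gamma^{(\alpha)}$ is a sum of expressions (2.3) in which $e_Y$ is differentiated and some of the operators $D$ are replaced by constant vectors. The same proof applies. Taking $u$ or $w$ to be a derivative of $\mathbf e$ gives the bound on $L^{(\alpha)}$.

Finally, $\Gamma_{BY}(e_B,u)$ is a sum of terms $E'\,(\partial^\alpha\Phi_{ij})*(Eu)$ with $|\alpha|\le2$, where $E,E'$ are polynomials times Gaussians. By homogeneity, $|\widehat{\Phi^0}(\eta)|\lesssim\langle\eta\rangle^{-\gamma-5}\le\langle\eta\rangle^{-2}$. So convolution with $\partial^\alpha\Phi^0$ is bounded on $L^2$. The function $\partial^\alpha\Phi^1$ grows at most polynomially, and the Gaussians absorb this growth and both exponential weights. ∎

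### The local energy estimate

Fix $\xi$ and put $\mathcal T=\partial_t+iv\cdot\xi$. If $\mathcal Tu=Lu+N+N'$, then (2.5) and (2.7) give
$$\frac d{dt}\|\omega u\|^2+c\|\omega u\|_{\mathcal H}^2\lesssim\|\omega e^{-\langle v\rangle/2}u\|^2+\|\omega N\|_{\mathcal H'}^2+\|\omega N'\|\|\omega u\|.\tag{2.8}$$
For $I=[t_1,t_1+\tau]$ with $\tau\le1$, set
$$\mathcal N_\omega(u)=\sup_I\|\omega u\|+\Big(\int_I\int\omega^2\big([\nabla u]^2+\nu^2|u|^2\big)\Big)^{1/2}.$$
By Gronwall's inequality,
$$\mathcal N_\omega(u)\lesssim\|(\omega u)(t_1)\|+\|\omega N\|_{L^2(I;\mathcal H')}+\|\omega N'\|_{L^1(I;L^2)}.\tag{2.9}$$

The standard variational theory applies. For $u(0)\in L^2$ and $N\in L^2_{\rm loc}\mathcal H'$, the equation $\mathcal Tu=Lu+N$ has a unique solution in $C_tL^2\cap L^2_{\rm loc}\mathcal H$. Schwartz data and sources give Schwartz solutions, with seminorm bounds polynomial in $|\xi|$ on bounded time intervals. To see this, truncate $v\cdot\xi$, apply Lions' theorem, and use (2.9) with truncated weights and difference quotients. The commutators are bounded as in Lemma 4.

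We may therefore compute with Schwartz functions and conclude by density. Let $S_\xi(t)$ and $U_\xi(t)$ be the solution operators of $\mathcal Tu=Lu$ and $\mathcal Tu=-\Lambda u$.

## 3. A global estimate for the coupled system

Let $Jg\in\operatorname{ran}P_B$ have the same particle number, momentum and energy as $g$:
$$\langle Jg,\psi^Be_B\rangle=\langle g,\psi^Ae_A\rangle,\qquad\psi^X=(1,\ m_Xv,\ m_X|v|^2).$$
Since $\int m_Xv_iv_j\mu_X\,dv=\delta_{ij}/\beta$ for both species,
$$Je_A=e_B,\qquad J(v_ie_A)=v_ie_B,\qquad\text{and so}\qquad(v_iJ-Jv_i)P_A=0.\tag{3.1}$$
Define a projection onto $\operatorname{ran}P$ by
$$\Pi(g,h)=(P_Ag,\ P_Bh+Jg^\perp).$$
Call $N$ *conservative* if $\Pi N=0$. Collisions conserve both particle numbers, the total momentum and the total energy. Hence $\Gamma(f,f)$ is conservative. So is $Lf=\Gamma(\mathbf e+f,\mathbf e+f)-\Gamma(f,f)$.

Put $\varrho=\min(1,|\xi|)$ and $M=M_t=(1+t\varrho^2)^{1/2}$. Define
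$$X_{j,\omega}(u)=\sup_{t\ge0}M^j\|\omega u\|+\Big(\int_0^\infty M^{2j}\big(\varrho^2\|\omega u\|_{\mathcal H}^2+\|\omega u^\perp\|_{\mathcal H}^2\big)dt\Big)^{1/2}.$$

**Proposition 5.** Let $\mathcal Tu=Lu+N$ with $N(t)$ conservative. Let $\omega\ge1$ be admissible with $\omega(t,0)=1$. Then, with $C$ independent of $\xi$, $j$ and $\omega$,
$$X_{j,\omega}(u)\le C\big(\|(\omega u)(0)\|+\|M^j\omega N\|_{L^2_t\mathcal H'}+\sqrt j\,\varrho\,\|M^{j-1}\omega u\|_{L^2_{t,v}}\big).\tag{3.2}$$

*Proof.* We may assume $\xi\ne0$. Write $\mathcal D(u)=\varrho^2\|u\|_{\mathcal H}^2+\|u^\perp\|_{\mathcal H}^2$.

**One species.** Let $\mathcal Tu=L_{XB}u+N$, with an arbitrary scalar source $N$. Put $v_\parallel=v\cdot\xi/|\xi|$ and $G=(I-P_X)v_\parallel P_X$. Define
$$z_0=\langle u,e_X\rangle,\qquad z_1=\langle u,v_\parallel e_X\rangle,$$
$$I_1=\operatorname{Re}\langle u^\perp,iGu\rangle,\qquad I_2=\operatorname{Re}(z_1\overline{iz_0}).$$
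If $p$ and $v_\parallel p$ both lie in $\operatorname{span}\{1,v_i,|v|^2\}$, then $p$ is constant. So the kernel of $G$ on $\operatorname{ran}P_X$ lies in $\mathbb Ce_X$. By finite dimensionality and rotation invariance,
$$\|u-z_0e_X\|_{\mathcal H}\lesssim\|Gu\|+\|u^\perp\|_{\mathcal H}.$$
Let $\mathcal Q=(\langle\xi\rangle\|u^\perp\|_{\mathcal H}+\|N\|_{\mathcal H'})\|u\|_{\mathcal H}$. Differentiate $I_1$ and $I_2$, using
$$\partial_tu=-i|\xi|v_\parallel u+L_{XB}u^\perp+N,$$
$$z_0'=-i|\xi|z_1+\langle N,e_X\rangle,\qquad z_1'=-i|\xi|\langle u,v_\parallel^2e_X\rangle+\langle N,v_\parallel e_X\rangle.$$
This gives
$$I_1'+|\xi|\|Gu\|^2\lesssim\mathcal Q,\qquad I_2'+c|\xi||z_0|^2\lesssim|\xi|\|Gu\|^2+\mathcal Q.$$
For small $\varepsilon$, the form $I_3=\varrho^2|\xi|^{-1}(I_1+\varepsilon I_2)$ therefore satisfies
$$|I_3|\lesssim\|u\|^2,\qquad I_3'+c\varrho^2\|u\|_{\mathcal H}^2\lesssim\|u^\perp\|_{\mathcal H}^2+\|N\|_{\mathcal H'}^2.$$
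Add a small multiple of $I_3$ to $\|u\|^2$ and use (2.2). We obtain $\mathcal E_X(u)\approx\|u\|^2$ with
$$\mathcal E_X'+c\mathcal D(u)\lesssim\|N\|_{\mathcal H'}^2+\varrho^{-2}\|P_XN\|^2.\tag{3.3}$$

**The system.** Now let $u=(g,h)$ and $N=(N_A,N_B)$. Since $P_AN_A=0$, the last term of (3.3) vanishes for $g$.

For $|\xi|\ge1$, set $\tilde h=h$ and $\tilde N=L_{BA}g^\perp+N_B$. For $|\xi|<1$, set $\tilde h=h+Jg$ and
$$\tilde N=(L_{BA}+JL_{AB})g^\perp+(N_B+JN_A)+i\xi\cdot(vJ-Jv)g^\perp.$$
In both cases $\mathcal T\tilde h=L_{BB}\tilde h+\tilde N$; the second case uses (3.1). By conservation, $P_B$ annihilates the first two terms in the last display. So in both cases
$$\|\tilde N\|_{\mathcal H'}+\varrho^{-1}\|P_B\tilde N\|\lesssim\|g^\perp\|_{\mathcal H}+\|N\|_{\mathcal H'}.$$
Note that $\tilde h^\perp=h^\perp$. For large $C$, the form $\mathcal E=C\mathcal E_A(g)+\mathcal E_B(\tilde h)$ thus satisfies
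$$\mathcal E\approx\|u\|^2,\qquad\mathcal E'+c\mathcal D(u)\lesssim\|N\|_{\mathcal H'}^2\lesssim\|\omega N\|_{\mathcal H'}^2.\tag{3.4}$$

**Weights.** For $|\xi|\ge1$, add a small multiple of (2.8) to (3.4). For $|\xi|<1$, apply (2.8) instead to
$$\mathcal Tu^\perp=Lu^\perp+N-P(Lu^\perp+N)-i[v\cdot\xi,P]u.$$
In either case the right side of (2.8) is at most $C(\mathcal D(u)+\|\omega N\|_{\mathcal H'}^2)$. We obtain $\mathcal E_\omega\approx\|\omega u\|^2$ with
$$\mathcal E_\omega'+c\big(\varrho^2\|\omega u\|_{\mathcal H}^2+\|\omega u^\perp\|_{\mathcal H}^2\big)\lesssim\|\omega N\|_{\mathcal H'}^2.$$
Multiply by $M^{2j}$, use $\partial_tM^{2j}=j\varrho^2M^{2j-2}$, and integrate. ∎

Take $\omega=\langle\varepsilon v\rangle^s$ and use $\nu\ge\langle v\rangle^{-1/2}$. Induction on $j$ gives
$$M^j\|S_\xi(t)u\|_s\lesssim_{j,s}\|u\|_{s+j/2},\qquad s\ge0.\tag{3.5}$$

## 4. Two smoothing estimates

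On $I=[t_1,t_1+\tau]$, with $\tau\le1$, put $\zeta=(t-t_1)/\tau$ and
$$\phi_1=\tau^{3/2}(3\zeta^2-2\zeta^3),\qquad\phi_2=\tau^{3/2}(\zeta^3-\zeta^2).$$
The six vector fields
$$H_{p,i}=\phi_p\,\partial_{x_i}+\phi_p'\,\partial_{v_i}\qquad(p=1,2;\ i=1,2,3)$$
commute and vanish at $t_1$. At $t_1+\tau$ they equal $\tau^{3/2}\partial_{x_i}$ and $\tau^{1/2}\partial_{v_i}$. We use the same notation on the Fourier side. We have
$$[\mathcal T,H_{p,i}]=\phi_p''\partial_{v_i},\qquad\|\phi_p''\|_{L^2(I)}\lesssim1,\qquad|\phi_p'|\lesssim\tau^{1/2}.$$

Let $\mathcal Tu=Lu+N$ and $\alpha\in\mathbb N^6\setminus\{0\}$. Then $(\mathcal T-L)H^\alpha u-H^\alpha N$ is a linear combination of two kinds of terms:

- $\phi_p''\partial_{v_i}H^{\alpha'}u$, with $|\alpha'|=|\alpha|-1$;
- $O(\tau^{(|\alpha|-|\alpha'|)/2})\,L^{(\alpha'')}H^{\alpha'}u$, with $|\alpha'|<|\alpha|$.

In (2.9), put the first kind into $N'$ and the second into $N$. With $y=(\tau+\langle v\rangle^{-\gamma})^{1/2}$, we have $|\eta|\lesssim y[\eta]$ and $\tau^{1/2}\le y$. Hence, for admissible $\omega$,
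$$\mathcal N_\omega(H^\alpha u)\le C_\alpha\sum_{|\alpha'|<|\alpha|}\mathcal N_{\omega y^{|\alpha|-|\alpha'|}}(H^{\alpha'}u)+C\|\omega H^\alpha N\|_{L^2(I;\mathcal H')}.\tag{4.1}$$
The last constant is independent of $\alpha$ and $\omega$.

The weight $y$ is temperate uniformly in $\tau$. Induction on $|\alpha|$ with $N=0$, starting from (2.9), proves the following.

**Lemma 6.** For temperate $\omega$ and $0<\tau\le1$,
$$\tau^{(3k+\ell)/2}|\xi|^k\|\omega\nabla_v^\ell S_\xi(\tau)u\|\lesssim\|\omega y^{k+\ell}u\|.$$

The second estimate holds for all times. Put
$$W=W_t=\big(1+t\nu^2+t^3[\xi]^2\big)^{1/2}.$$
By (2.1), $W$ is temperate uniformly in $t$ and $\xi$.

**Proposition 7.** For temperate $\omega$ and $n\in\mathbb N$, uniformly in $t>0$ and $\xi$,
$$\|\omega W^nU_\xi(t)u_0\|\lesssim\|\omega W^{-n}u_0\|.\tag{4.2}$$

*Proof.* Consider one component of $u=U_\xi(t)u_0$, with $\xi\ne0$. Choose an admissible weight $p(v)\approx[\xi]$ and set
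$$E_1=\langle\Lambda u,u\rangle,\qquad E_2=\operatorname{Re}\langle\sigma\nabla u,i\xi u\rangle,\qquad E_3=\|pu\|^2.$$
Then $|E_2|\lesssim\sqrt{E_1E_3}$. Differentiation gives
$$(\|u\|^2)'=-2E_1,\qquad E_1'=-2\|\Lambda u\|^2-2d_XE_2,\qquad E_3'\le-c\|pu\|_{\mathcal H}^2.$$
The transport term contributes $-\|[\xi]u\|^2$ to $E_2'$. After an integration by parts, the $\Lambda$ terms contribute at most
$$\|\Lambda u\|\big(2\|\sigma\xi\cdot\nabla u\|+\|u\,\nabla\cdot(\sigma\xi)\|\big).$$
Now $|\sigma\xi\cdot\nabla u|\le[\xi][\nabla u]$, and $|\nabla\cdot(\sigma\xi)|\lesssim\nu[\xi]$ by (2.4). Therefore
$$E_2'\le-cE_3+C\|\Lambda u\|\|pu\|_{\mathcal H}.$$
Let $\mathcal F=\|u\|^2+\varepsilon^3tE_1+\varepsilon^5t^2E_2+\varepsilon^6t^3E_3$. For small $\varepsilon$,
$$\begin{aligned}\mathcal F'\le{}&-E_1-2\varepsilon^3t\|\Lambda u\|^2-c\varepsilon^5t^2E_3-c\varepsilon^6t^3\|pu\|_{\mathcal H}^2\\&+C\varepsilon^3t\sqrt{E_1E_3}+C\varepsilon^5t^2\|\Lambda u\|\|pu\|_{\mathcal H}.\end{aligned}$$
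Young's inequality absorbs both positive terms, with $\varepsilon$ independent of $t$ and $\xi$. It also gives $\mathcal F\gtrsim\|Wu\|^2$. Hence
$$\|WU_\xi(t)u_0\|\lesssim\|u_0\|.$$

By (2.5), also $\|\omega^2U_\xi(t)u_0\|\lesssim\|\omega^2u_0\|$. The Stein–Weiss theorem [20] says that two weighted $L^2$ bounds imply the bound with the geometric means of the weights. Thus
$$\|\omega W^{1/2}U_\xi(t)u_0\|\lesssim\|\omega u_0\|$$
for every temperate $\omega$. Apply this $4n$ times with time step $t/(4n)$, using $W_{t/(4n)}\approx W_t$. ∎

## 5. Upper bounds in Theorem 1 and Corollary 2

Put $\theta=\theta_t=(1+\min(t,t^3)|\xi|^2)^{1/2}$, so that $\theta\le M\langle\xi\rangle$. Lemma 6 and (3.5) give
$$\|S_\xi(t)u\|\lesssim\theta^{-n}\|u\|_{2n}.$$
Since $W\gtrsim\langle v\rangle^{-3/2}(1+t+t^3|\xi|^2)^{1/2}$, Proposition 7 gives, for all real $s$,
$$\|U_\xi(t)u\|_s\lesssim(1+t)^{-2}\theta^{-n}\|u\|_{s+3(n+4)/2}.$$
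By Duhamel's formula, with $*$ denoting convolution in time,
$$\mathcal R_\xi:=S_\xi-U_\xi=U_\xi*KU_\xi+U_\xi*KS_\xi K*U_\xi.$$
By (2.7), $K$ absorbs every polynomial weight on both sides. Also $\theta_{t_1+t_2+t_3}\lesssim\theta_{t_1}\theta_{t_2}\theta_{t_3}$, and the factors $(1+t_i)^{-2}$ make the time integrals bounded. So, for every $n$,
$$\|\mathcal R_\xi(t)u\|_n\lesssim\theta^{-n}\|u\|_{-n}.\tag{5.1}$$

Let $\tau=\frac12\min(t,1)$ and write $\nabla_v^\ell S_\xi(t)=S_1+S_2$, where
$$S_1=\nabla_v^\ell S_\xi(\tau)U_\xi(t-\tau),\qquad S_2=\nabla_v^\ell S_\xi(\tau)\mathcal R_\xi(t-\tau).$$
We have $W_{t-\tau}\approx W$, $\theta_{t-\tau}\approx\theta$, and
$$y\le\langle v\rangle^{-\gamma/2}W,\qquad|\xi|\lesssim t^{-3/2}\langle v\rangle^{-\gamma/2}W.$$
Apply Lemma 6 to the $v$-derivatives, followed by (4.2) or (5.1). For all $s$ and $n$,
$$|\xi|^k\|W^2S_1u\|_s\lesssim t^{-3k/2}\tau^{-\ell/2}\big\|(1+t\nu^2)^{-n}W^{-2}u\big\|_{s-\gamma(k+\ell)/2},\tag{5.2}$$
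$$|\xi|^k\|\theta^2S_2u\|_s\lesssim\min(t,t^3)^{-k/2}\tau^{-\ell/2}\|\theta^{-2}u\|_{-n}.\tag{5.3}$$

For fixed $v$,
$$\int W^{-4}d\xi\lesssim t^{-9/2}(\det\sigma)^{-1/2}\approx t^{-9/2}\langle v\rangle^{-3\gamma/2-2}=:\Delta(v).$$
Apply the Hausdorff–Young and Hölder inequalities at fixed $v$. Then exchange the $x$ and $v$ norms by Minkowski's inequality, which is allowed because $q\le2\le r$. This gives
$$\|F\|_{L^r_s}\lesssim\|\langle v\rangle^s\Delta^{\frac12-\frac1r}W^2\hat F\|_{L^2_{\xi,v}},\qquad\|W^{-2}\hat F\|_{L^2_{\xi,v}}\lesssim\|\Delta^{\frac1q-\frac12}F\|_{L^q_0}.$$
The same inequalities hold with $\theta$ in place of $W$ and $\min(t,t^3)^{-3/2}$ in place of $\Delta$.

Regard $S_1$ and $S_2$ as Fourier multipliers. Since $\kappa_\delta=-\frac\gamma2(k+\ell)-(\frac{3\gamma}2+2)\delta$, estimates (5.2) and (5.3) yield
$$\|\nabla_x^kS_1f_0\|_{L^r_s}\lesssim t^{-3(k+3\delta)/2}\tau^{-\ell/2}\|(1+t\nu^2)^{-n}f_0\|_{L^q_{s+\kappa_\delta}},\tag{5.4}$$
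$$\|\nabla_x^kS_2f_0\|_{L^r_s}\lesssim\Theta(t)\|f_0\|_{L^q_{-n}}.\tag{5.5}$$

These prove sufficiency in Theorem 1(a). For $t\ge1$ we have $(1+t\nu^2)^{-n}\le\langle v\rangle^{-n(\gamma+2)}$. This proves Theorem 1(b) and the first assertion of Corollary 2.

For $\gamma\le-2$, take $r=\infty$, with $q=2$ in (5.4) and $q=1$ in (5.5). Since $\frac32(k+\frac32)\ge\frac12(k+3)$, this proves (1.2) with $s=\kappa_{1/2}=\frac{|\gamma|}2(k+\ell+\frac32)-1$.

## 6. Necessity of the weights

We follow a wave packet of species $A$ with large velocity. Let $\mathbf i=(1,0,0)$, $\lambda\ge2$, $R\ge\lambda^2$ and $0<T\le\min(1,R^{-\gamma-2})$. Put
$$\mathsf A=T^{1/2}R^{\gamma/2}\operatorname{diag}(\lambda^2,\lambda R,\lambda R).$$
All entries of $\mathsf A$ are at most $\lambda$.

Fix a nonzero real $\psi\in C_c^\infty$ supported in the unit ball of $\mathbb R^3_x\times\mathbb R^3_v$. Let $\Psi=\partial_{x_1}^k\partial_{v_1}^\ell\psi$ and
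$$z(t,x,v)=\Psi\Big(T^{-1}\mathsf A^{-1}\big(x+(T-t)v\big),\ \mathsf A^{-1}(v-R\mathbf i)\Big).$$
This function solves the free transport equation. Its norm $\mathsf z=\|z(t)\|_{L^2_{x,v}}$ is constant.

On its support, $|v-R\mathbf i|\le\lambda$. There (2.1) gives $[\mathbf i]\lesssim\lambda R^{\gamma/2}$ and $[\eta]\lesssim R^{1+\gamma/2}|\eta|$. Hence $[\mathsf A^{-1}\eta]\lesssim\lambda^{-1}T^{-1/2}|\eta|$, and
$$\int_0^T\|[\nabla_vz]\|_{L^2_{x,v}}^2dt\lesssim\lambda^{-2}\mathsf z^2.$$
Let $V_R=V_A(R\mathbf i)$. Then $T|V_R|\lesssim1$. By (2.4), $T|V_A-V_R|\lesssim\lambda/R\le\lambda^{-1}$ on the support. All these constants are independent of $\lambda$, $R$ and $T$.

Let $g$ be the first component of $S(t)(z(0),0)$. The error $E=g-e^{-tV_R}z$ vanishes at $t=0$ and satisfies
$$(\partial_t+v\cdot\nabla_x-L_{AB})E=e^{-tV_R}\big(d_A\nabla_v\cdot(\sigma\nabla_vz)-(V_A-V_R)z\big).$$
Since $V_A$ is bounded below, the energy estimate gives $\|E(T)\|_{L^2_{x,v}}\lesssim\lambda^{-1}\mathsf z$. Fix $\lambda$ so large that
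$$\langle g(T),z(T)\rangle_{L^2_{x,v}}\ge c\,\mathsf z^2.\tag{6.1}$$

Put $\psi_R=\psi(T^{-1}\mathsf A^{-1}x,\mathsf A^{-1}(v-R\mathbf i))$. Then
$$z(T)=T^k\mathsf A_{11}^{k+\ell}\,\partial_{x_1}^k\partial_{v_1}^\ell\psi_R.$$
Let $\Omega=T^3\det\mathsf A\approx T^{9/2}R^{3\gamma/2+2}$. Changing variables,
$$\|\psi_R\|_{L^{r'}_{-s}}\approx R^{-s}\Omega^{\frac12-\frac1r}\mathsf z,\qquad\|z(0)\|_{L^q_{s'}}\approx R^{s'}\Omega^{\frac1q-\frac12}\mathsf z.$$
Integrate by parts in (6.1) and apply Hölder's inequality:
$$\frac{\|\nabla_x^k\nabla_v^\ell g(T)\|_{L^r_s}}{\|z(0)\|_{L^q_{s'}}}\gtrsim T^{-k}\mathsf A_{11}^{-k-\ell}\Omega^{-\delta}R^{s-s'}\approx\Theta(T)\,R^{\kappa_\delta+s-s'}.\tag{6.2}$$

Letting $R\to\infty$ proves necessity in Theorem 1(a). For $\gamma\le-2$ we may take $T=1$, which proves (c). Fixing $R$ and letting $T\to0$ shows that the short-time power is optimal.

Finally, let $\gamma\le-2$ and $T=1$. Apply (6.2), with output space $L^\infty_0$, to both norms on the right of (1.2). The two ratios are at least $cR^{\kappa_1}$ and $cR^{\kappa_{1/2}-s}$. Since $\kappa_1\ge1$, both diverge if $s<\kappa_{1/2}$. This completes the proofs of Theorem 1 and Corollary 2. ∎

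## 7. Proof of Theorem 3

Put $a=\max(0,-\gamma/2)$ and $b=\max(0,-1-\gamma/2)$. For $s\ge0$ define
$$\omega_s=\begin{cases}\langle\varepsilon_sv\rangle^s,&\gamma\le-2,\\[2pt] \big(1+\varepsilon_s\min(t,1)(\langle v\rangle^\vartheta-1)\big)^{s/\vartheta},&\gamma>-2,\end{cases}$$
where $\vartheta=\min(1,\gamma+2)$. Choose $\varepsilon_s$ so small that both $\omega_s$ and $\langle\varepsilon_sv\rangle^s$ are admissible. In both cases $\|\omega_su\|\lesssim_s\|\omega_{s+b}u\|_{\mathcal H}$.

For $\gamma>-2$, the weight $\omega_s$ equals $1$ at $t=0$ and is comparable to $\langle v\rangle^s$ for $t\ge t_0/2$. In that case we put $s_0=\infty$ in the index restrictions below.

Set
$$\|f\|_{j,s}=\big\|X_{j,\omega_s}(\hat f(\cdot,\xi))\big\|_{L^1_\xi\cap L^\infty_\xi}.$$
Throughout, $C_0$ denotes constants independent of all derivative and weight indices.

### Step 1. Existence

Since $\varrho^{-1}\in L^2+L^\infty$ in dimension three,
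$$\|F*(\varrho^{-1}F')\|_{L^p}\lesssim\|F\|_{L^p}\|F'\|_{L^1\cap L^2},\qquad1\le p\le\infty.\tag{7.1}$$
Also $M(\xi)\le M(\xi-\eta)+M(\eta)$. Combine these with (2.6), Minkowski's inequality and the binomial theorem:
$$\Big\|\,\|M^j\omega_s\widehat{\Gamma(f,f')}\|_{L^2_t\mathcal H'}\Big\|_{L^1_\xi\cap L^\infty_\xi}\le C_0\sum_{j'=0}^j\binom j{j'}\|f\|_{j',s}\|f'\|_{j-j',0}.\tag{7.2}$$

Define Picard iterates by $f^0=0$ and
$$(\partial_t+v\cdot\nabla_x-L)f^{m+1}=\Gamma(f^m,f^m),\qquad f^{m+1}(0)=f_0.$$
The sources and their differences are conservative. By (3.2) and (7.2), for small $\varepsilon_0$ the iteration is a contraction on a ball $\|f\|_{0,0}\le C_0\varepsilon_0$. Its fixed point $f$ is the unique solution in that ball.

By (7.1), the iterates also depend in a uniformly Lipschitz way on $f_0$ in the corresponding $L^1_\xi\cap L^2_\xi$ norms. In Steps 2 and 3 we may therefore truncate $\hat f_0$ in $\xi$ and $v$ and mollify it in $v$. Every iterate is then compactly supported in $\xi$ and Schwartz in $v$. The bounds below depend on the data only through the norms assumed in the theorem, so they pass to the limit by lower semicontinuity.

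### Step 2. Time and velocity weights

We claim that
$$\sup_m\|f^m\|_{j,s}<\infty\qquad\text{whenever }s\ge0,\ s+jb\le s_0.\tag{7.3}$$
By (3.2) and (7.2),
$$\|f^{m+1}\|_{j,s}\le C+Cj\|f^{m+1}\|_{j-1,s+b}+C_0\sum_{j'=0}^j\binom j{j'}\|f^m\|_{j',s}\|f^m\|_{j-j',0}.$$
Induct on $j$, treating $s=0$ first for each $j$. The terms that contain the norm being estimated have binomial coefficient one and a factor $\|f^m\|_{0,0}\le C_0\varepsilon_0$. All other terms are already bounded. Thus
$$\|f^{m+1}\|_{j,s}\le C+\tfrac12\|f^m\|_{j,s},$$
with $\varepsilon_0$ independent of $j$ and $s$. This proves (7.3).

### Step 3. Derivatives and part (a)

Fix $T\ge t_0$. Let $\tau=\frac12\min(t_0,1)$ and $I=[T-\tau,T]$. With the vector fields of Section 4, define
$$Y_{n,j,s}^m=\max_{|\alpha|=n}\big\|M_T^j\,\mathcal N_{\langle\varepsilon_sv\rangle^s}(H^\alpha\hat f^m)\big\|_{L^1_\xi\cap L^\infty_\xi}.$$
By (2.9) and (7.2), $Y^m_{0,0,0}\le C_0\varepsilon_0$.

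For $|\alpha|=n\ge1$, Leibniz's rule gives
$$H^\alpha\Gamma(f,f)=\Gamma(H^\alpha f,f)+\Gamma(f,H^\alpha f)+\sum O(1)\,\Gamma^{(\alpha''')}(H^{\alpha'}f,H^{\alpha''}f),$$
where $|\alpha'|,|\alpha''|<n$ and $|\alpha'|+|\alpha''|\le n$. Use (4.1), the bound $y\lesssim\langle v\rangle^a$, (2.6) and Young's convolution inequality. We get
$$\begin{aligned}Y^{m+1}_{n,j,s}\le{}&C\sum_{n'<n}Y^{m+1}_{n',j,s+(n-n')a}+C_0\big(Y^m_{n,j,s}Y^m_{0,0,0}+Y^m_{0,0,s}Y^m_{n,j,0}\big)\\&+C\sum Y^m_{n',j',s}Y^m_{n'',j'',0}.\end{aligned}$$
In the last sum, $n'+n''\le n$ and $j'+j''=j$, and neither $(n',j')$ nor $(n'',j'')$ equals $(n,j)$. For $n=0$, estimate (2.9) gives the same inequality with the first sum replaced by $C\|f^{m+1}\|_{j,s}$.

Induct on $n+j$, treating $s=0$ first, and absorb the top-order term as in Step 2. It follows that $Y^m_{n,j,s}$ is bounded uniformly in $m$ and $T$ whenever $s+na+jb\le s_0$. Evaluating at time $T$,
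$$\big\|M_T^j|\xi|^k\|\nabla_v^\ell\hat f(T)\|_s\big\|_{L^1_\xi\cap L^\infty_\xi}\le C\qquad\text{if }s+(k+\ell)a+jb\le s_0.\tag{7.4}$$
The same bound holds for $f^1=S(t)f_0$.

Take $j=k+4$. On $|\xi|\le1$, use (7.4) without the factor $|\xi|^k$. On $|\xi|\ge1$, use $M_T\ge\sqrt T$. By Hausdorff–Young,
$$\|\nabla_x^k\nabla_v^\ell f(T)\|_{L^r_s}\lesssim\big\||\xi|^kM_T^{-k-4}\big\|_{L^{r'}(|\xi|\le1)}+T^{-(k+4)/2}\lesssim T^{-\mathsf d}.$$

### Step 4. Part (b)

Let $\mathsf n=\langle g,e_A\rangle$, and suppose without loss of generality that $\int\mathsf n(0,x)\,dx>0$. Conservation of particle number gives
$$\partial_t\hat{\mathsf n}=-i\xi\cdot\langle\hat g^\perp,ve_A\rangle.$$
Since $\|f\|_{0,0}$ controls $\|\hat g^\perp\|_{L^2_t\mathcal H}$ uniformly in $\xi$,
$$|\hat{\mathsf n}(t,\xi)-\hat{\mathsf n}(0,\xi)|\lesssim|\xi|\sqrt t.$$
The function $\hat{\mathsf n}(0,\cdot)$ is continuous. So for a small $\varepsilon$ and all large $t$, we have $\operatorname{Re}\hat{\mathsf n}(t,\xi)\ge c$ on $|\xi|\le\varepsilon/\sqrt t$.

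Choose a nonzero $\varphi\ge0$ in $C_c^\infty(\{|\xi|<\varepsilon,\ \xi_1>0\})$. By Parseval's identity and Hölder's inequality,
$$t^{-(k+3)/2}\lesssim\Big|\int\xi_1^k\,\hat{\mathsf n}(t,\xi)\,\varphi(\sqrt t\,\xi)\,d\xi\Big|\lesssim t^{-3/(2r)}\|\partial_{x_1}^k\mathsf n(t)\|_{L^r}.$$
This proves (b) for $\ell=0$.

For $\ell>0$, Heisenberg's inequality and interpolation give $\|u\|^2\lesssim\|\nabla_v^\ell u\|\|u\|_\ell$. Hence
$$\|\nabla_x^kg\|_{L^r_0}^2\lesssim\|\nabla_x^k\nabla_v^\ell g\|_{L^r_0}\|\nabla_x^kg\|_{L^r_\ell}.$$
The last factor is $O(t^{-\mathsf d})$ by (a). The weight this requires is available, because $a\ge1$ when $\gamma\le-2$. This proves (b). The same argument applies to $S(t)f_0$.

### Step 5. Part (c)

We first show that conservative data decay faster. Let $u$ be conservative and $s\ge0$. Apply (3.2) with zero initial value and source $\varphi(t)u$, where $\varphi\in L^2_t$ is scalar:
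$$\sup_t\Big\|\int_0^tS_\xi(t-t')u\,\varphi(t')\,dt'\Big\|\lesssim\|\varphi\|_{L^2}\|u\|_{1/2}.$$
Since $P$ has finite rank, duality gives $\int_0^\infty\|PS_\xi(t)u\|_s^2\,dt\lesssim\|u\|_{1/2}^2$. Estimate (3.2) with initial value $u$ controls the complementary part. By (3.5) with $j=0$,
$$t\|S_\xi(t)u\|_s^2\lesssim\int_0^t\|S_\xi(t')u\|_s^2\,dt'\lesssim\|u\|_{s+1/2}^2.\tag{7.5}$$

For every Schwartz seminorm $\mathsf p$ in $v$ and every $j$, there are a seminorm $\mathsf p'$ and a constant $C$ with
$$\mathsf p(S_\xi(t)u)\le C\langle\xi\rangle^CM_t^{-j}\,\mathsf p'(u),\qquad t\ge0.\tag{7.6}$$
For $t\le2$ this is propagation of regularity. For $t\ge1$ it follows from (3.5) and Lemma 6, and $\mathsf p'$ can be taken to be a weighted $L^2$ norm. If $u$ is conservative, then (7.5) and $S_\xi(t)=S_\xi(t/2)^2$ give an additional factor $(1+t)^{-1/2}$ in (7.6).

Under the hypotheses of (c), estimate (7.4) holds for all indices. So, for $t\ge1$ and all $\mathsf p$ and $n$,
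$$\mathsf p(\hat f(t))+\mathsf p(\hat f^1(t))\lesssim\theta_t^{-n}.$$
The bilinear map $\Gamma$ is continuous on the Schwartz space, and $\int\theta_t^{-4}d\xi\lesssim t^{-3/2}$. Thus $N=\widehat{\Gamma(f,f)}$ satisfies
$$\mathsf p(N(t))\lesssim t^{-3/2}\theta_t^{-n}.$$

Let $w=\hat f-\hat f^1$. Since $w(0)=0$ and $\partial_t\Pi w=-i\Pi(v\cdot\xi\,w)$, we have $\mathsf p(\Pi w(1))\lesssim|\xi|\langle\xi\rangle^{-n}$. Write
$$w(t)=S_\xi(t-1)\Pi w(1)+S_\xi(t-1)(I-\Pi)w(1)+\int_1^tS_\xi(t-t')N(t')\,dt'.$$
The vectors $(I-\Pi)w(1)$ and $N(t')$ are conservative. For $t'\ge1$ we have $\langle\xi\rangle\le\theta_{t'}$ and $\theta_t\le M_{t-t'}\theta_{t'}^2$. Therefore
$$\mathsf p(w(t))\lesssim\theta_t^{-n}\Big(|\xi|+t^{-1/2}+\int_1^t(1+t-t')^{-1/2}t'^{-3/2}dt'\Big)\lesssim t^{-1/2}\theta_t^{1-n}.$$
Hausdorff–Young now gives (c).

### Step 6. Positivity

The function $u=F_X/e_X$ solves
$$\partial_tu+v\cdot\nabla_xu=\Gamma_{XB}(u,e_B+h)+\Gamma_{XA}(u,g).$$
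By (2.3), the right side is a divergence-form differential operator in $u$.

Let $u_-=\min(u,0)$. When $X=B$, we have $e_B\le|h|$ on $\{u<0\}$. Hence in both cases $|u_-|\le|f|$ and $\|u_-\|_{\mathcal H}\lesssim\|f\|_{\mathcal H}$. We may therefore test the equation with $u_-$. The chain rule is justified by mollifying in $(t,x)$ and cutting off in $v$, both of which commute with transport. By (2.6),
$$\frac d{dt}\|u_-\|_{L^2_{x,v}}^2+(c-C_0\varepsilon_0)\|u_-\|_{L^2_x\mathcal H}^2\lesssim\big(1+\|f\|_{L^\infty_x\mathcal H}^2\big)\|u_-\|_{L^2_{x,v}}^2.$$
As in (7.1), $\|f\|_{L^2_tL^\infty_x\mathcal H}\lesssim\|f\|_{0,0}$. Gronwall's inequality gives $u_-=0$. This completes the proof of Theorem 3. ∎
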